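\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fst}{\forall^{\st}}
\newcommand{\est}{\exists^{\st}}
\newcommand{\eha}{\mathsf{E\text{-}HA}^{\omega}}
\newcommand{\epa}{\mathsf{E\text{-}PA}^{\omega}}
\newcommand{\ehast}{\mathsf{E\text{-}HA}^{\omega}_{\st}}
\newcommand{\epast}{\mathsf{E\text{-}PA}^{\omega}_{\st}}
\newcommand{\CSAT}{\mathsf{CSAT}}
\newcommand{\HAC}{\mathsf{HAC}}
\newcommand{\HACint}{\mathsf{HAC}_{\mathrm{int}}}
\newcommand{\ACst}{\mathsf{AC}_0^{\st}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\WW}{\mathsf{W}}
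\newcommand{\PA}{\mathsf{PA}}
\DeclareMathOperator{\dom}{dom}

\title{Countable saturation without bar recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short model-theoretic proof that the classical nonstandard
arithmetic of van den Berg, Briseid and Safarik, extended with countable
saturation, is exactly as strong as second-order arithmetic. It uses neither
a functional interpretation nor bar recursion.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BBS12} van den Berg, Briseid and Safarik set up an intuitionistic
system $\HH$ and a classical system $\PP$ for nonstandard arithmetic in all
finite types. In \cite{BBS17} they determined the effect of adding countable
saturation,
\[
\CSAT:\quad \fst n^0\,\exists x^\sigma\,\Phi(n,x)\to
\exists f^{0\to\sigma}\,\fst n^0\,\Phi(n,fn).
\]
The system $\HH$ already proves it, whereas $\PP+\CSAT$ has precisely the
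strength of full second-order arithmetic $\PA_2$.

The hard part is the upper bound for $\PP+\CSAT$. Its proof in \cite{BBS17},
the only one we are aware of, has four ingredients: the Shoenfield-style
functional interpretation of \cite{BBS12}; a reduction of $\CSAT$ to a form of
countable choice; the interpretation of that choice principle by Spector's bar
recursion, which rests on Escard\'o and Oliva's products of monadic selection
functions \cite{EO}; and the reduction of bar recursion to $\PA_2$.

The proof in this note needs none of the four. We start from an ultrapower and
let the standard numbers be the true natural numbers. Then $\CSAT$ and
external induction hold whichever objects of higher type are called standard.
Two short applications of saturation show how to choose these objects so that
the other axioms of $\PP$ hold too. From the literature we take only the basic
properties of ultrapowers and the interpretation of the constructible sets in
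$\PA_2$. We also include brief proofs of the intuitionistic result and of the
lower bound; these are variations on arguments in \cite{BBS17}.

\section{Formalities}

Our base is extensional Heyting arithmetic in all finite types, $\eha$, as in
\cite[Section 3.3]{Koh}. We write $\sigma^*$ for a type coding the finite
sequences of objects of type $\sigma$, and $x\in s$ if $x$ is an entry of $s$.
The usual operations on sequences are given by closed terms. Tuples can also
be coded and decoded by closed terms, so each schema below implies its version
for tuples of variables.

The language of $\ehast$ has in addition a predicate $\st$ at every type, and
$\fst$ and $\est$ are the quantifiers relativised to it. Formulas without
$\st$ are \emph{internal}. The letters $\varphi,\psi,\pi$ stand for internal
formulas and $\Phi$ for an arbitrary one, always with parameters allowed. The
axioms of $\ehast$ are those of $\eha$, with induction for internal formulas
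only, and the following:
\begin{itemize}
\item closed terms are standard, $\st$ respects equality, and
$\st(f)\land\st(x)\to\st(fx)$;
\item external induction:
$\Phi(0)\land\fst n\,(\Phi(n)\to\Phi(n+1))\to\fst n\,\Phi(n)$.
\end{itemize}
By external induction, numbers below a standard number are standard, and hence
so are the entries of a standard sequence. The classical versions of the two
systems are $\epa$ and $\epast$.

Idealization and herbrandized choice are the schemas
\begin{align*}
\I:&\quad \fst s\,\exists z\,\forall y\in s\;\psi(y,z)\to
\exists z\,\fst y\,\psi(y,z),\\
\HAC:&\quad \fst x\,\est y\,\Phi(x,y)\to
\est F\,\fst x\,\exists y\in Fx\;\Phi(x,y).
\end{align*}
With $\HACint$ the restriction of $\HAC$ to internal formulas, one puts
\[ \PP:=\epast+\I+\HACint. \]
Finally, $\PA_2$ is classical second-order arithmetic with full comprehension
and induction. For a sentence $\alpha$ of first-order arithmetic,
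$\alpha^{\st}$ is the result of relativising all its quantifiers to $\st$.

\section{Intuitionistically, countable saturation comes for free}

We begin with $\HH$; nothing in this section is used later. The system extends
$\ehast$ by axioms which make every formula equivalent to one of the form
$\est u\,\fst v\,\varphi$, and it contains $\I$ and $\HAC$ (see \cite{BBS12}).
That is all we need to know about it. The argument below is an intuitionistic
version of the reduction of saturation to choice in \cite[Section 5]{BBS17},
which goes back to Nelson \cite{Nel}.

\begin{theorem}
$\HH\vdash\CSAT$.
\end{theorem}

\begin{proof}
Write $\Phi(n,x)$ as $\est u\,\fst v\,\varphi(u,v,n,x)$ and assume
$\fst n\,\exists x\,\Phi(n,x)$. By $\HAC$ there is a standard $U$ with
$\fst n\,\exists u\in Un\,\exists x\,\fst v\,\varphi(u,v,n,x)$. For every
standard number $k$ and standard sequence $t$ we then have
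\[
\exists f,g\;\forall n<k\;\forall v\in t\;
\big(gn\in Un\land\varphi(gn,v,n,fn)\big).
\]
This follows by external induction on $k$, redefining $f$ and $g$ at one
argument in each step. Every standard sequence of numbers has a standard
bound, so $\I$ gives $f$ and $g$ for which the formula in brackets holds for
all standard $n$ and $v$. For standard $n$, the entry $gn$ of $Un$ is
standard, and so $\Phi(n,fn)$ holds.
\end{proof}

\section{Classically, countable saturation gives comprehension}

For the lower bound it is enough to have $\CSAT_0$, the case $\sigma=0$ of
$\CSAT$. We follow \cite[Section 4]{BBS17}, but represent sets by functions
instead of finite sequences. This removes the use of overspill.

\begin{theorem}\label{lower}
$\PA_2$ is interpretable in $\epast+\CSAT_0$, with the standard numbers as its
numbers.
\end{theorem}

\begin{proof}
Let the sets be all objects $f$ of type $0\to0$, read membership of $n$ in $f$
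as $fn=0$, and call sets equal if they have the same standard members.
Induction becomes external induction. For any $\Phi$, classical logic gives
$\fst n\,\exists k\,(k=0\leftrightarrow\Phi(n))$. So $\CSAT_0$ provides an $f$
with $\fst n\,(fn=0\leftrightarrow\Phi(n))$, which is comprehension.
\end{proof}

\section{The classical upper bound}

In this section we interpret any finitely many axioms of $\PP+\CSAT$ in
$\PA_2$. We treat $\I$ and $\HACint$ together, in the form
\begin{equation}\label{C}
\fst x^\sigma\,\forall z\,\est y^\tau\,\varphi(x,y,z)\to
\est F^{\sigma\to\tau^*}\,\fst x\,\forall z\,\exists y\in Fx\;\varphi(x,y,z).
\end{equation}
If $z$ is a dummy variable, this is $\HACint$. If $x$ is a dummy variable of
type $0$ and $\varphi$ is $\lnot\psi$, it yields the contrapositive of $\I$,
with $s=F0$.

Let $\WW$ be $\mathsf{ZFC}$ without the power set axiom, formulated with
collection, together with the axioms that every set is countable and every set
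is constructible. We use the following classical result; see
\cite[Chapter VII]{Sim} and \cite{KL}.

\begin{fact}\label{fact}
There is an interpretation of $\WW$ in $\PA_2$ under which every sentence of
first-order arithmetic is provably equivalent to its translation.
\end{fact}

(One codes sets by well-founded trees and passes to the constructible
universe, cut off at its first uncountable ordinal if it has one.) Until the
end of the construction we argue in $\WW$, and ``class'' means definable
class. In $\WW$ there is a definable enumeration of all sets by the ordinals.
Every choice below is made by taking the first candidate in this enumeration.

\subsection*{The internal objects}

Take a countable model of $\epa$ whose numbers are $\NN$ and in which
extensionally equal objects are identical, for instance the hereditarily
effective operations \cite[Section 2.4]{Tro}. Define a nonprincipal ultrafilter
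on $\NN$, as a class, by deciding the subsets of $\NN$ one after another. Let
$M=(M_\sigma)_\sigma$ be the resulting ultrapower. It is a class model of
$\epa$ with $\NN\subseteq M_0$, and it satisfies the same arithmetical
sentences as $\NN$. The equivalence in \L o\'s's theorem defines satisfaction
in $M$ for all internal formulas at once. By the usual diagonal argument
\cite[Theorem 6.1.1]{CK} we have:
\begin{quote}
\emph{Saturation.} A countable set of internal formulas, in finitely many
variables and with parameters from $M$, is satisfiable in $M$ if each of its
finite subsets is.
\end{quote}

We also need the objects of $M$ which are hereditarily limited. Since $M$ is a
proper class, we can only define them at finitely many types at a time. This
is why we interpret finitely many axioms at a time. So fix, outside $\WW$, a
finite set $\Theta$ of types which contains $0$, and contains $\sigma$ and
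$\rho$ whenever it contains $\sigma\to\rho$.

\begin{lemma}\label{limited}
There is a class $L\subseteq M$ such that:
\begin{enumerate}
\item[(L1)] $L$ contains the constants, is closed under application, and
$L_0=\NN$;
\item[(L2)] if $\sigma\to\rho$ is in $\Theta$ and $f\in M_{\sigma\to\rho}$
maps $L_\sigma$ into $L_\rho$, then $f\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $A\subseteq M$ containing the constants and closed under
application, define by recursion on types
\[
K^A_0=\NN,\qquad
K^A_{\sigma\to\rho}=\{f\in A_{\sigma\to\rho}:
fu\in K^A_\rho\text{ for all }u\in K^A_\sigma\}.
\]
Then $K^A$ is closed under application. It contains the constants by their
defining equations, using induction on $\NN$ for the recursors. For the types
in $\Theta$ we can write out the same definition with $M$ in place of $A$,
obtaining classes $K_\sigma$. Let $L$ be generated under application by the
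constants and these classes. It suffices to show $L_\sigma\subseteq K_\sigma$
for $\sigma\in\Theta$.

Let $a\in L_\sigma$ be built from constants and $u_1,\dots,u_k\in K$. Closing
off in $\omega$ steps, find a set $A$ as above which contains the $u_i$ and,
for every $f\in A\setminus K$ of a function type in $\Theta$, some $u\in K$
with $fu\notin K$. Induction on $\rho\in\Theta$ gives
$K^A_\rho=A\cap K_\rho$. So the $u_i$ lie in $K^A$, and therefore
$a\in K^A_\sigma\subseteq K_\sigma$.
\end{proof}

\subsection*{The standard objects}

We select the standard objects countably many at a time. Each is paired with a
\emph{shadow} in $L$ which has the same numerical behaviour; this keeps the
standard numbers equal to $\NN$. Along the way we make \emph{promises}, which
all standard objects, present and future, have to satisfy.

\begin{definition}
An \emph{approximation} $p=(R,\Pi)$ consists of a countable set $R$ of pairs
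$(a,a')$, where $a\in M$ and $a'\in L$ have the same type, and a countable set
$\Pi$ of internal formulas in one free variable with parameters from $M$, such
that:
\begin{enumerate}
\item[(A1)] $(t,t)\in R$ for each closed term $t$, and $(fa,f'a')\in R$
whenever $(f,f')$ and $(a,a')$ are in $R$ and the types match;
\item[(A2)] $a=a'$ for each $(a,a')\in R$ of type $0$;
\item[(A3)] $M\models\pi(a)$ for all $\pi\in\Pi$ and $a\in\dom R$ of matching
type.
\end{enumerate}
An \emph{extension} of $p$ is an approximation $(R^+,\Pi^+)$ with
$R\subseteq R^+$ and $\Pi\subseteq\Pi^+$.
\end{definition}

By (A1), applying a closed term to both coordinates of some pairs in $R$ gives
another pair in $R$. By (L1), the pairs $(t,t)$ with no promises form an
approximation. The union of a countable chain of approximations is an
approximation.

Given $p=(R,\Pi)$ and a type $\sigma$, let $\Gamma_p(x^\sigma,u^\sigma)$ be the
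countable set of the formulas
\begin{enumerate}
\item[(a)] $ex=e'u$, for $(e,e')\in R$ of type $\sigma\to0$;
\item[(b)] $\pi(fx)$, for $\pi\in\Pi$ and $f\in\dom R$ of matching types.
\end{enumerate}
Every pair of type $\sigma$ in $p$, or in an extension of $p$, satisfies
$\Gamma_p$. Conversely:

\begin{lemma}\label{adjoin}
Suppose $(x,u)$ satisfies $\Gamma_p$ and $u\in L$. Let $R^+$ consist of all
well-typed pairs $(fx,f'u)$ with $(f,f')\in R$. Then $(R^+,\Pi)$ is an
extension of $p$ containing $(x,u)$.
\end{lemma}

\begin{proof}
Constant functions show that $R\subseteq R^+$, the identity shows that
$(x,u)\in R^+$, and $\lambda v.fv(gv)$ shows that $R^+$ is closed under
application. The shadows $f'u$ lie in $L$ by (L1). Conditions (A2) and (A3)
are (a) and (b).
\end{proof}

The next lemma allows us to define a standard function by infinitely many
cases, provided the cases cover all possible shadows.

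\begin{lemma}\label{glue}
Let $p=(R,\Pi)$ be an approximation and let $\sigma\to\rho$ be in $\Theta$.
For $j\in\NN$ let $(g_j,g_j')$ and $(H_j,H_j')$ be pairs in $R$ of types
$\sigma\to0$ and $\sigma\to\rho$. Suppose that for each $u\in L_\sigma$ there
is a $j$ with $g_j'u=0$. Then there are an extension $(R^+,\Pi)$ of $p$ and an
$F\in\dom R^+$ such that for each $x\in\dom R^+$ of type $\sigma$ there is an
$i$ with $g_ix=0$ and $Fx=H_ix$.
\end{lemma}

\begin{proof}
Consider the following formulas in variables $F,F'$ of type $\sigma\to\rho$:
those in $\Gamma_p(F,F')$ and, for each $j\in\NN$,
\begin{gather}
\forall x\,\Big(g_jx=0\to
\bigvee_{i\le j}(g_ix=0\land Fx=H_ix)\Big),\label{cases}\\
\forall u\,\Big(g_j'u=0\to\bigvee_{i\le j}F'u=H_i'u\Big).\label{shadowcases}
\end{gather}
For $m\in\NN$ let $F_mx$ be $H_ix$ for the least $i<m$ with $g_ix=0$, and
$H_mx$ if there is no such $i$. Define $F_m'$ by the same term from the $g_i'$
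and $H_i'$. The pair $(F_m,F_m')$ lies in $R$, so it satisfies $\Gamma_p$. It
also satisfies \eqref{cases} and \eqref{shadowcases} for $j\le m$. By
saturation, some pair $(F,F')$ satisfies all the formulas.

By \eqref{shadowcases} and the hypothesis, $F'$ maps $L_\sigma$ into $L_\rho$,
so $F'\in L$ by (L2). Lemma \ref{adjoin} now gives an extension $(R^+,\Pi)$
containing $(F,F')$. If $(x,u)\in R^+$ has type $\sigma$, choose $j$ with
$g_j'u=0$. Then $g_jx=0$ by (A1) and (A2), and \eqref{cases} applies.
\end{proof}

\begin{lemma}\label{settle}
Let $\varphi(x^\sigma,y^\tau,z)$ be an internal formula with parameters from
$M$, where $\sigma\to\tau^*$ is in $\Theta$. Every approximation $p=(R,\Pi)$
has an extension $(R^+,\Pi^+)$ in which $\Pi^+$ contains one of the following:
\begin{enumerate}
\item[(i)] $\lnot\varphi(x_0,y,z_0)$, as a formula in $y$, for some
$x_0\in\dom R^+$ and $z_0\in M$;
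\item[(ii)] $\forall z\,\exists y\in Fx\;\varphi(x,y,z)$, as a formula in $x$,
for some $F\in\dom R^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $u\in L_\sigma$ consider the countable set of formulas
\[
\Delta_u(x,z)=\Gamma_p(x,u)\cup
\{\lnot\varphi(x,hx,z):h\in\dom R\text{ of type }\sigma\to\tau\}.
\]
Suppose first that some $\Delta_u$ is satisfied, say by $x_0,z_0$. Adjoin
$(x_0,u)$ as in Lemma \ref{adjoin}. Every object of type $\tau$ in $\dom R^+$
has the form $hx_0$ with $h\in\dom R$, so we may add promise (i).

Now suppose that no $\Delta_u$ is satisfiable. Call two pairs
$(g,g'),(H,H')\in R$, of types $\sigma\to0$ and $\sigma\to\tau^*$, a
\emph{local solution} if
\[
\forall z\,\exists y\in Hx\;\varphi(x,y,z)
\]
holds for every $x\in M_\sigma$ which satisfies $gx=0$ and the formulas (b).

We claim that for each $u\in L_\sigma$ there is a local solution with $g'u=0$.
By saturation, some finite part of $\Delta_u$ is unsatisfiable. Apart from
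formulas of the form (b), it consists of equations $e_ix=n_i$ for $i<k$, where
$n_i=e_i'u$, and formulas $\lnot\varphi(x,h_ix,z)$ for $i<l$. Put
\[
g=\lambda x.\sum_{i<k}|e_ix-n_i|,\qquad
H=\lambda x.\langle h_0x,\dots,h_{l-1}x\rangle,
\]
and define $g'$ and $H'$ in the same way from the $e_i'$ and from shadows of
the $h_i$. The $n_i$ lie in $L_0=\NN$, so they are numerals, and hence
$(g,g')$ and $(H,H')$ are in $R$. They form a local solution because the
finite part is unsatisfiable, and $g'u=0$. This proves the claim.

As $R$ is countable, we can list all local solutions as
$(g_j,g_j'),(H_j,H_j')$ for $j\in\NN$. By the claim, Lemma \ref{glue} applies
and gives $(R^+,\Pi)$ and $F$. Any $x\in\dom R^+$ of type $\sigma$ satisfies
the formulas (b), and $g_ix=0$ and $Fx=H_ix$ for some $i$. So we may add
promise (ii).
\end{proof}

\begin{theorem}\label{main}
The theory $\PP+\CSAT$ has exactly the strength of $\PA_2$. More precisely:
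\begin{enumerate}
\item[(1)] $\PP+\CSAT$ interprets $\PA_2$, and $\PA_2$ interprets every finite
part of $\PP+\CSAT$.
\item[(2)] For every sentence $\alpha$ of first-order arithmetic,
\[ \PP+\CSAT\vdash\alpha^{\st}\quad\text{if and only if}\quad
\PA_2\vdash\alpha. \]
Moreover, $\PP+\CSAT\vdash\alpha$ implies $\PA_2\vdash\alpha$.
\end{enumerate}
The translations of proofs are primitive recursive, so the two theories are
equiconsistent over primitive recursive arithmetic.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bound, take finitely
many axioms of $\PP+\CSAT$. The instances of $\I$ and $\HACint$ among them
follow from finitely many instances of \eqref{C}. Choose $\Theta$ so that it
contains the types $\sigma\to\tau^*$ of these instances, and argue in $\WW$.

Define a chain of approximations $p_\xi=(R_\xi,\Pi_\xi)$ by recursion on the
ordinals. Start with the pairs $(t,t)$ and no promises. At limits take unions,
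which is possible because every ordinal is countable. If the $\xi$-th set is a
formula $\varphi(x,y,z)$ as in Lemma \ref{settle}, let $p_{\xi+1}$ be an
extension of $p_\xi$ as in that lemma; otherwise let $p_{\xi+1}=p_\xi$.
Interpret $\st$ in $M$ by the class $S=\bigcup_\xi\dom R_\xi$. We check the
axioms.
\begin{itemize}
\item By (A1), $S$ contains the closed terms and is closed under application.
By (A2) and (L1), $S_0=\NN$, so external induction is induction in $\WW$.
Equality in $M$ is identity. Hence the axioms of $\epast$ hold.
\item By (A3), a promise made at any stage holds for all objects in $S$ of its
type. For each of our instances of \eqref{C} and each choice of parameters,
promise (i) or promise (ii) has been made. In the first case the premise of
\eqref{C} is false, and in the second its conclusion is true.
\item If $\fst n\,\exists x\,\Phi(n,x)$ holds, choose a witness $x_n$ for each
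$n\in\NN$. Any finitely many of the equations $fn=x_n$ can be satisfied by a
definition by cases. By saturation one $f\in M$ satisfies them all. Hence
$\CSAT$ holds.
\end{itemize}
This interprets the given axioms in $\WW$, in such a way that both
$\alpha^{\st}$ and $\alpha$ become equivalent to $\alpha$. Composing with Fact
\ref{fact} proves (1) and (2). The definitions and proofs in $\WW$ are
obtained by inserting the given types and formulas into a fixed pattern, so
they depend primitive recursively on the given axioms.
\end{proof}

\begin{remark}
The upper bound in \cite{BBS17} also covers
\[
\ACst:\quad\fst n^0\,\est x^\sigma\,\Phi(n,x)\to
\est f^{0\to\sigma}\,\fst n^0\,\Phi(n,fn),
\]
and so does ours. Put $0\to\sigma$ in $\Theta$ and use an enumeration in which
every set occurs unboundedly often. If the $\xi$-th set is a sequence
$(a_j)_{j\in\NN}$ of objects of type $\sigma$ in $\dom R_\xi$, apply Lemma
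\ref{glue} with $g_j=g_j'=\lambda n.|n-j|$ and $H_j=\lambda n.a_j$. This makes
standard an $F$ with $Fj=a_j$ for all $j\in\NN$. By replacement, every
sequence in $S$ is contained in some $\dom R_\xi$, so $\ACst$ holds for the
type $\sigma$.
\end{remark}

\section{Conclusion}

The strength of $\PP+\CSAT$ can thus be found by building saturation into the
model from the start and arranging idealization and herbrandized choice
afterwards. Several ideas in the argument have precedents. The comparison of
saturation principles with second-order arithmetic is due to Henson, Kaufmann
and Keisler \cite{HKK}. The alternative in Lemma \ref{settle}, in which one
makes a universal statement true if possible and otherwise extracts a Herbrand
disjunction, is modelled on Avigad's Herbrand-saturated models \cite{Avi}. The
class $L$ is a computability predicate in the style of Tait \cite{Tait}, and
hereditary conditions on nonstandard functionals occur in Normann's
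description of the continuous functionals \cite{Nor}. What we have added is
the use of shadows, which lets Lemma \ref{glue} combine infinitely many
Herbrand disjunctions into one standard functional without creating new
standard numbers.

The method of \cite{BBS17} retains two advantages beyond the determination of
strength. It extracts explicit bar recursive terms from proofs, and, as
remarked there, it can accommodate transfer with numerical parameters. We have
not tried to obtain either from the present construction.

\end{document}
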